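\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
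\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Deformation of $G_2$-instantons with moving point singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang's deformation theorem for $G_2$-instantons with point singularities assumes that a certain cokernel vanishes. We show that each non-flat singularity contributes at least $7$ to its dimension. Letting the singular points move replaces the cokernel by a smaller obstruction space, whose vanishing implies persistence under every small deformation of the $G_2$-structure. We then prove two results. 1. This space can vanish only if each tangent connection has holonomy algebra $\su(2)$ or $\su(3)$. 2. Every coclosed $G_2$-structure near the standard one on $S^7$ carries an $SU(3)$-instanton with two non-removable singular points.
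\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $M$ be a closed $7$-manifold with a $G_2$-structure $\phi$ and dual $4$-form $\psi$. Donaldson and Thomas \cite{DT} proposed to extract invariants from the connections $A$ which solve
\begin{equation}
F_A\wedge\psi=0 .
\end{equation}
Tian's work \cite{Tian} suggests that limits of these $G_2$-instantons can have singular points, modelled on cones over Hermitian Yang--Mills (HYM) connections on $S^6$. This leads to the following question of Wang \cite{Wang}.

\medskip
\emph{Does an instanton with point singularities survive a deformation of the $G_2$-structure, together with its singularities?}
\medskip

Wang's main theorem \cite[Theorems 1.1 and 5.1]{Wang} gives a positive answer under two hypotheses: the linearised operator $L_A$ has no cokernel, and the deformation fixes $\phi$ at the singular points. The first hypothesis turns out to fail as soon as one tangent connection is non-flat. We replace it by one which can hold, and we remove the second.

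\begin{thm}\label{main}
Let $A$ be an admissible $G_2$-instanton with compact structure group $G$ and $k$ singular points, whose tangent connections are non-flat. Fix any weight allowed in \cite[Theorem 5.1]{Wang}, and let $\cO\subset\coker L_A$ be the obstruction space of Definition \ref{obs}.
\begin{enumerate}
\item $\dim\coker L_A\ge 7k$.
\item If $\cO=0$, then every $G_2$-structure $C^4$-close to $\phi$ carries a $G_2$-monopole with $k$ nearby singular points and the same tangent connections. If the new structure is coclosed, the monopole is an instanton.
\item If $\cO=0$, then the holonomy algebra of each tangent connection is an ideal of $\g$ isomorphic to $\su(2)$ or $\su(3)$. If $\g$ is simple and $\dim\g>8$, then $\dim\cO\ge k$.
\end{enumerate}
\end{thm}

\begin{rmk}
The precise versions are Theorems \ref{coker} and \ref{deform}. They also allow flat tangent connections, and the latter contains Wang's existence statement. No rate of convergence to the tangent connections is assumed.
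\end{rmk}

The hypothesis $\cO=0$ does occur, and on the sphere we obtain an existence theorem with no hypothesis on the linearisation. Let $\phi_{st}$ be the standard nearly parallel $G_2$-structure on $S^7$.

\begin{thm}\label{sphere}
\begin{enumerate}
\item Every coclosed $G_2$-structure on $S^7$ which is sufficiently $C^5$-close to $\phi_{st}$ carries an $SU(3)$-instanton with exactly two singular points. Both are modelled on the canonical connection of $S^6$.
\item There are coclosed structures arbitrarily $C^\infty$-close to $\phi_{st}$ which carry such an instanton with $\dim\coker L_A=14$ and $\cO=0$, for a suitable weight.
\end{enumerate}
\end{thm}

Parts 1 and 3 of Theorem \ref{main} rest on a local result. To an HYM connection on $S^6$ we attach an integer $n$, which is half the number of eigenvalues in $(-2,2)$ of a Dirac-type operator on the adjoint bundle (Definition \ref{defn}). A singularity with this tangent connection contributes at least $n-7$ to the lower bound for $\dim\cO$.

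\begin{thm}\label{local}
Let $A_0$ be a non-flat HYM connection on a $G$-bundle over $S^6$. Let $\h$ be its holonomy algebra and $\mathfrak c$ the centraliser of $\h$ in $\g$.
\begin{enumerate}
\item $n\ge\max\{7,\ (\dim\g-\dim\mathfrak c)/6\}$.
\item If $n=7$, then $\h$ is an ideal of $\g$, isomorphic to $\su(2)$ or $\su(3)$.
\item Suppose that the matrix $\int_{S^6}|F_{A_0}|^2x_ix_j$ is scalar. Then $n=7$ if and only if $\h\cong\su(3)$ is an ideal and $A_0$ is induced from the canonical connection by a homomorphism $SU(3)\to G$.
\end{enumerate}
\end{thm}

The proof twists the operator by the cotangent bundle, where it acquires a positive index. Each solution produced by the index gives seven test forms of low energy. \textbf{When $n=7$, at most $15=\dim\g_2+1$ independent solutions can exist, while the index provides $\dim\h+7$ of them.} Thus $\dim\h\le8$, and the canonical connection shows that this is sharp.

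\begin{rmk}
Three things are not proved here. We do not know whether part 3 of Theorem \ref{local} holds without the condition on the energy density; in particular $\su(2)$ is not excluded in general. We do not show that singularities with $n>7$ disappear for a generic $G_2$-structure, which would need a transversality theorem. Finally, our examples are not torsion-free.
\end{rmk}

Moving the singular points is a familiar device for calibrated submanifolds, see Joyce \cite{Joyce} and Bera \cite{Bera}; our $n-7$ corresponds to Bera's lower stability index. The closest work is that of Gutwein and Wang \cite{GW}, who develop this theory for instantons in dimension $6$ and predict that it extends to dimension $7$. Part 2 of Theorem \ref{main} follows their pattern. Building on \cite{Wang2}, they show for the group $\mathbb PU(N)$ that only the Fubini--Study cone has virtual dimension zero. That argument uses holomorphic bundles over $\mathbb P^2$, which have no counterpart for $S^6$. We know of no earlier classification of this kind in dimension $7$, and of no earlier persistent non-flat point singularity on a closed $7$-manifold.

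The operator on $S^6$ and its Casimir formula are due to Charbonneau and Harland \cite{CH}, and Driscoll \cite{Dr} related its spectrum to indicial roots. The seven translation modes are Simons' destabilising variations \cite{BL}. Producing small eigenvalues from a twisted index is an idea of Vafa and Witten \cite{VW}; our particular twist imitates the Euler sequence on $\mathbb P^2$. Instantons on sine-cones appear in \cite{GLNP}.

Section \ref{setting} fixes the notation. Section \ref{loc} proves Theorem \ref{local}, and Sections \ref{glob} and \ref{pert} prove Theorem \ref{main}. Section \ref{ex} treats $S^7$. Two calculations are deferred to the Appendix.

\section{Definitions and Setting}\label{setting}

The manifold $M$ is closed and connected, and $\g$ carries an invariant inner product. We fix $S=\{O_1,\dots,O_k\}\subset M$ and a principal $G$-bundle $P\to M\setminus S$, and write $r$ for the distance to $S$. The Euclidean $G_2$-forms are
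\[
\phi_0=r^2dr\wedge\omega+r^3\re\Omega,\qquad \psi_0=\tfrac12r^4\omega^2-r^3dr\wedge\im\Omega ,
\]
where $d\omega=3\re\Omega$ and $d\im\Omega=-2\omega^2$ on $S^6$.

\begin{Def}[Admissible connections]
A smooth connection $A$ on $P$ is \emph{admissible} if the following holds near each $O_j$. There are coordinates in which $\phi(O_j)=\phi_0$, an identification of $P$ with the pull-back of a bundle $P_j\to S^6$, and a connection $A_j$ on $P_j$, such that $r^{l+1}|\nabla^l(A-A_j)|\to0$ as $r\to0$, for $l\le4$. We call $A_j$ the \emph{tangent connection}. A \emph{monopole} is a solution of $d_A\sigma+\star(F_A\wedge\psi)=0$.
\end{Def}

This includes the admissible connections of order $4$ in \cite{Wang}. If $A$ is an instanton, then each $A_j$ is HYM, that is, $F\wedge\omega^2=0=F\wedge\Omega$. The Lie derivative of the instanton equation along any vector field $X$ reads
\begin{equation}\label{lie}
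d_A(\iota_XF_A)\wedge\psi=-F_A\wedge\Lie_X\psi .
\end{equation}

\begin{Def}[Weighted spaces]
Let $C^l_\lambda$ be the weighted $C^{l,1/2}$-space of sections $\xi=(\sigma,a)$ of $(\Lambda^0\oplus\Lambda^1)\otimes\ad P$, with the weight for which $|\nabla^i\xi|=O(r^{\lambda-i})$. Put
\[
L_A(\sigma,a)=\big(d_A^*a,\ d_A\sigma+\star(d_Aa\wedge\psi)\big),\qquad
\coker_\lambda=\{c\in C^3_{-6-\lambda}: L_A^\dagger c=0\},
\]
where $L_A^\dagger$ is the formal adjoint. We call $\lambda$ \emph{indicial} if the model operator of some $(A_j,\psi_0)$ on $\R^7\setminus0$ annihilates a nonzero section which is homogeneous of degree $\lambda$.
\end{Def}

We use the following facts \cite{LM,MP}, for non-indicial weights and $l=1,2$.
\begin{itemize}
\item[(F1)] $L_A:C^{l+1}_\lambda\to C^l_{\lambda-1}$ is Fredholm, and its image is the $L^2$-annihilator of $\coker_\lambda$. Its kernel and cokernel agree with those on the weighted Sobolev spaces of the same rate.
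\item[(F2)] For $\lambda_1<\lambda_2$, the difference $\ind_{\lambda_1}-\ind_{\lambda_2}$ is the total dimension, over all $j$, of the spaces of homogeneous solutions of the model equations with degree in $(\lambda_1,\lambda_2)$. Powers of $\log r$ are allowed in these solutions.
\end{itemize}
No rate is needed, because $L_A$ differs by an operator of arbitrarily small norm from one which equals the model near $S$. The same facts hold for $L_A^\dagger$. It has the same model operators as $L_A$, hence the same index, and it equals $L_A$ when $d\psi=0$. Wang's generic weights $p\in(-\frac52,-\frac32)$ correspond to non-indicial $\lambda=-\frac52-p\in(-1,0)$.

\begin{Def}[Obstruction space]\label{obs}
Let $\mathfrak X$ be the space of smooth vector fields on $M$ with $\Lie_X\phi=0$ at the points of $S$. For $\lambda\in(-1,0)$ put
\[
\cO_\lambda=\Big\{(c_0,c_1)\in\coker_\lambda:\ \int_M\ip{c_1\wedge F_A}\wedge\Lie_X\psi=0\ \text{ for all }X\in\mathfrak X\Big\}.
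\]
The values $X(O_j)$ can be prescribed freely, since the $GL(7,\R)$-orbit of $\phi_0$ is open.
\end{Def}

\paragraph{The six-sphere.} We identify $1$-forms with vector fields. At $x\in S^6$ let $T=x^\perp$ and $JY=x\times Y$, and let $Y\boxtimes Z$ be the tangential part of $Y\times Z$. For an orthonormal basis $e_i$ of $T$,
\[
Y\boxtimes JZ=-J(Y\boxtimes Z),\qquad \textstyle\sum_i e_i\boxtimes(e_i\boxtimes Y)=-4Y .
\]
The \emph{canonical connection} is $\bar\nabla_YZ=\nabla_YZ-\frac12J(Y\boxtimes Z)$. It is the HYM connection of the homogeneous bundle $G_2\to G_2/SU(3)$, and its torsion is a $3$-form of type $(3,0)+(0,3)$.

Write $T\otimes\C=V\oplus\bar V$, with $J=i$ on $V$. A vector $u\in\C^7$ splits as $u=\ip{u,x}x+u'+u''$ with $u'\in V$ and $u''\in\bar V$, and we put $u^T=u'+u''$. We have $V\boxtimes\bar V=0$. In a special unitary frame of $V$,
\begin{equation}\label{eps}
Z_a\boxtimes Z_b=\sqrt2\,\textstyle\sum_c\epsilon_{abc}\bar Z_c .
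\end{equation}
We regard an HYM curvature $F$ as the map $u\mapsto Fu=\iota_{u^T}F$ on $\C^7$. Each component of $F$ at $x$ then lies in the isotropy algebra $\su(3)_x\subset\g_2$. Since $\star F=-F\wedge\omega$, HYM connections are Yang--Mills.

\section{Local theory}\label{loc}

\subsection{Separation of variables}

Let $E\to S^6$ be a Euclidean or Hermitian bundle with an HYM connection, and write $d$ for the coupled exterior derivative. On $\Omega^1(E)$ define
\[
K\alpha=J\textstyle\sum_ie_i\boxtimes\bar\nabla_{e_i}\alpha=2\alpha+J(d\alpha\lrcorner\re\Omega),\qquad
\cC=\{\alpha:\ d^*\alpha=d^*J\alpha=0\}.
\]
The operator $K$ is formally self-adjoint and anticommutes with $J$. After complexification it therefore exchanges $\Gamma(V\otimes E)$ and $\Gamma(\bar V\otimes E)$.

\begin{lem}\label{split}
There is an orthogonal splitting $\Omega^1(E)=d\Gamma(E)\oplus Jd\Gamma(E)\oplus\cC$. On the first two summands $K$ equals $2$ and $-2$ respectively. On $\cC$ it has discrete spectrum and a complete system of smooth eigenforms. If $\alpha\in\cC$ and $K\alpha=\mu\alpha$, then $(0,r^{\mu-2}\alpha)$ solves the model equation and has degree $\mu-3$.
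\end{lem}

\begin{proof}
We have $\ip{du,Jdw}_{L^2}=\pm\frac12\int\ip{du\wedge dw}\wedge\omega^2=0$, because $d\omega^2=0=F\wedge\omega^2$. Since $F\lrcorner\re\Omega=0$, we have $Kdu=2du$, and so $KJdu=-2Jdu$. The operator
\[
(\alpha,u,w)\mapsto(K\alpha+du+Jdw,\ d^*\alpha,\ -d^*J\alpha)
\]
is elliptic and self-adjoint, and restricts to $K$ on $\cC$. This gives the spectral statement.

Now let $\alpha$ depend on $r$. Contracting $dr\wedge\partial_r\alpha+d\alpha$ with $\phi_0$ shows that the linearised instanton equation on the cone is
\begin{equation}\label{cone}
r\partial_r\alpha=(K-2)\alpha,\qquad \omega\lrcorner d\alpha=0 .
\end{equation}
The second equation is equivalent to $d^*J\alpha=0$. The last assertion follows.
\end{proof}

\begin{Def}\label{defn}
For Euclidean $E$, let $\cN\subset\Gamma(V\otimes E_\C)$ be the sum of the eigenspaces of $K^2$ with eigenvalue less than $4$, and put $n(E)=\dim_\C\cN$. Thus $K$ has $2n(E)$ eigenvalues in $(-2,2)$ on real $1$-forms. For a principal bundle, $n$ means $n$ of the adjoint bundle.
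\end{Def}

\begin{lem}\label{trans}
Let $F$ be the curvature of a non-flat HYM connection, and put $t_u=Fu$ for $u\in\R^7$. Then $Kt_u=t_u$, so that $K(Fu')=Fu''$ and $K(Fu'')=Fu'$. If $u\ne0$, then $t_u$ does not vanish on any open set. For $X\in\g_2$ we have $K\iota_XF=2\iota_XF$.
\end{lem}

\begin{proof}
Constant vector fields and elements of $\g_2$ preserve $\psi_0$. On the cone $\iota_uF=r^{-1}t_u$, while $\iota_XF$ does not depend on $r$. The eigenvalue equations now follow from \eqref{lie} and \eqref{cone}.

If $t_u$ vanishes on an open set, it vanishes identically, by unique continuation for the Dirac-type operator in Lemma \ref{split}. The Bianchi identity then makes $|F|$ constant along the lines parallel to $u$ in $\R^7\setminus0$. Since $|F|\to0$ at infinity, $u\neq0$ would force $F=0$.
\end{proof}

\subsection{Homogeneous bundles and an index}

Let $\Cas$ be the Casimir operator of $G_2$, normalised by the round metric. It equals $0$, $6$, $12$ on the irreducible representations of dimension $1$, $7$, $14$, and is at least $14$ on the others. In the same normalisation, the Casimir $c_W$ of an irreducible $SU(3)$-module $W$ is $4$ for $V$ and $\bar V$, and $9$ for $\su(3)$.

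\begin{lem}[cf.\ \cite{CH}]\label{cas}
Let $E=G_2\times_{SU(3)}W$ with the canonical connection. For $\alpha$ in $\Gamma(V\otimes E)$ or in $\Gamma(\bar V\otimes E)$,
\[
\|K\alpha\|^2+2\|d^*\alpha\|^2=\ip{(\Cas-c_W+4)\alpha,\alpha}.
\]
\end{lem}

The proof is in Appendix A. It shows in particular that a trivial bundle has $n=0$.

\begin{cor}\label{can}
On the adjoint bundle of the canonical $SU(3)$-connection, the eigenvalues of $K$ on $\cC$ are $\pm1$, with eigenforms $t_u$ and $Jt_u$, and numbers $\mu$ with $\mu^2\ge7$. Hence $n=7$. Moreover $d^*d\ge3$ on sections.
\end{cor}

\begin{proof}
On $\cC$ we have $K^2=\Cas-5$. As $SU(3)$-modules, $V\otimes\su(3)$ is a sum of irreducibles of dimensions $3$, $6$, $15$, and $\C^7=\C\oplus V\oplus\bar V$. By Frobenius reciprocity, $\Gamma(V\otimes E)$ contains the trivial representation zero times and $\C^7$ once. On sections $d^*d=\Cas-9$, and neither $\C$ nor $\C^7$ occurs.
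\end{proof}

\begin{lem}\label{index}
Let $E$ be a Euclidean HYM bundle, and give $V^*$ the canonical connection. Then $K:\Gamma(V\otimes V^*\otimes E_\C)\to\Gamma(\bar V\otimes V^*\otimes E_\C)$ has finite-dimensional kernel and cokernel, and its index is $\rank E$.
\end{lem}

\begin{proof}
Put $W=V^*\otimes E_\C$, which is HYM. By Lemma \ref{split}, the cokernel is the kernel of $K$ on $\Gamma(\bar V\otimes W)$. Consider the elliptic operator
\[
(\alpha,h)\mapsto(K\alpha+(dh)'',\ d^*\alpha)
\]
from sections of $(V\oplus\C)\otimes W$ to sections of $(\bar V\oplus\C)\otimes W$. If $d^*\alpha=0$ then $\alpha\in\cC$, so $K\alpha\perp(dh)''$. The kernel therefore consists of the pairs with $K\alpha=0$ and $dh=0$. The adjoint has the same form with $V$ and $\bar V$ exchanged. Hence this operator has the same index as $K$.

Real vector bundles over $S^6$ are stably trivial, so the index is $\rank E$ times the index for $W=V^*$. For that bundle, Lemma \ref{cas} identifies the two kernels with the invariant sections of $V\otimes V^*$ and of $\bar V\otimes V^*$. These spaces have dimensions $1$ and $0$.
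\end{proof}

\subsection{Counting the small eigenvalues}

In this subsection $E$ is a Euclidean HYM bundle with no nonzero parallel section. Let $\Pi$ be the orthogonal projection of $\Gamma(V\otimes E_\C)$ onto $\cN$, and put
\[
Q(\alpha)=\|K\alpha\|^2-4\|\alpha\|^2 .
\]
Then $Q(\alpha)\ge Q(\Pi\alpha)$. We also fix a complex subspace $\cA\subset\cC\otimes\C$ on which $K=2$; it will be zero except in the proof of part 3 of Theorem \ref{local}. For $\alpha\in\cA$ we have $K\alpha'=2\alpha''$, so the space $\cA'$ of $V$-components has the same dimension as $\cA$.

Let $a\in\Gamma(V\otimes E_\C)$ and $B\in\Gamma(\End V\otimes E_\C)$. For $u\in\C^7$ define the test form
\[
\xi_u=\ip{u,x}a+Bu' .
\]
Let $B^t$ be the transpose of $B$, acting on $\bar V$. We claim that
\begin{equation}\label{Kxi}
K\xi_u=\ip{u,x}Ka+\big[(KB)u'+J(u'\boxtimes a)\big]+(\tr B-B^t)u'' .
\end{equation}
Indeed, on $V$-valued forms $K=-i\sum_aZ_a\boxtimes\bar\nabla_{\bar Z_a}$. The gradient of $\ip{u,x}$ is $u^T$, and $\nabla_Yu^T=-\ip{u,x}Y$ gives $\bar\nabla_{\bar Z_a}u'=-\frac i2\bar Z_a\boxtimes u''$. The Leibniz rule thus yields \eqref{Kxi}, with last term
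\[
-\tfrac12\textstyle\sum_aZ_a\boxtimes B(\bar Z_a\boxtimes u'') .
\]
By \eqref{eps} and $\sum_a\epsilon_{abc}\epsilon_{adf}=\delta_{bd}\delta_{cf}-\delta_{bf}\delta_{cd}$, this equals $(\tr B-B^t)u''$.

We now make the bracket in \eqref{Kxi} vanish. Let
\[
\cZ=\{(a,B):\ a\in\cN\oplus\cA',\quad (KB)Z+J(Z\boxtimes a)=0\ \text{ for all }Z\in V\}.
\]
Lemma \ref{index} gives
\begin{equation}\label{dimZ}
\dim\cZ\ge \rank E+n(E)+\dim\cA .
\end{equation}
For $(a,B)\in\cZ$ write $a=a_1+\alpha'$ with $a_1\in\cN$ and $\alpha\in\cA$, and write $B=B_0+h\,\mathrm{Id}$ with $\tr B_0=0$. Then
\begin{equation}\label{Kxi2}
K\xi_u=\ip{u,x}Ka+(2h-B_0^t)u'' .
\end{equation}
Let $\xi_1,\dots,\xi_7$ be the test forms of an orthonormal basis of $\R^7$. Pointwise,
\[
\textstyle\sum|\xi_i|^2=|a|^2+3|h|^2+|B_0|^2,\qquad \sum|K\xi_i|^2=|Ka|^2+12|h|^2+|B_0|^2 .
\]
The terms in $h$ cancel in $Q$, and $Q(a)=Q(a_1)$. Therefore
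\begin{equation}\label{Qsum}
\textstyle\sum_iQ(\xi_i)=Q(a_1)-3\|B_0\|^2 .
\end{equation}

\begin{prop}\label{rank}
The map $\cZ\to\cN^7$, $(a,B)\mapsto(\Pi\xi_i)_i$, is injective. Consequently $n(E)\ge\frac16\rank E$.
\end{prop}

\begin{proof}
If every $\Pi\xi_i$ vanishes, then \eqref{Qsum} is non-negative, so $a_1=0$ and $B_0=0$. The equation defining $\cZ$ becomes $Z\boxtimes(\alpha'-(dh)')=0$ for all $Z$, that is, $\alpha'=(dh)'$. The two sides are orthogonal by Lemma \ref{split}, so both vanish. Then $h$ is parallel, hence zero. Now \eqref{dimZ} gives $\rank E+n(E)\le7n(E)$.
\end{proof}

When $n=7$ the space $\cN$ is known explicitly, and the count can be made sharp. Below, $m\perp\g_2$ refers to the trace form on $\End\C^7$.

\begin{prop}\label{eight}
Let $E$ be the adjoint bundle of an HYM connection whose holonomy algebra is the simple structure algebra, and suppose $n(E)=7$. Suppose also that $\cA$ is $L^2$-orthogonal to the form $F(mx)$ whenever $m\perp\g_2$. Then $\rank E+\dim\cA\le8$.
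\end{prop}

\begin{proof}
By Lemma \ref{trans}, $\cN=\{Fv':v\in\C^7\}$ and $K^2=1$ on $\cN$. For $(a,B)\in\cZ$ there is thus a unique $m\in\End\C^7$ with
\[
\tau_u:=\Pi\xi_u=F(mu)',\qquad K\tau_u=F(mu)'' .
\]
The linear map $(a,B)\mapsto m$ is injective by Proposition \ref{rank}. We shall prove that $m\perp\g_2$ forces $m$ to be scalar. Then $\dim\cZ\le14+1$, and \eqref{dimZ} completes the proof.

So let $m\perp\g_2$ be nonzero, and put
\[
N^2=\textstyle\sum\|\tau_i\|^2=\sum\|K\tau_i\|^2,\qquad D^2=\|a_1\|^2+\|B_0\|^2 .
\]
Since $Q=-3\|\cdot\|^2$ on $\cN$, \eqref{Qsum} gives $-3D^2\ge-3N^2$. Thus $D\le N$.

Next, $N^2=\sum\ip{\xi_i,\tau_i}=\sum\ip{K\xi_i,K\tau_i}$. We take the combination
\begin{equation}\label{comb}
N^2=\tfrac23\textstyle\sum\ip{\xi_i,\tau_i}+\tfrac13\sum\ip{K\xi_i,K\tau_i},
\end{equation}
and evaluate the sums pointwise in the unitary basis $x,Z_a,\bar Z_a$ of $\C^7$, using \eqref{Kxi2}. The terms containing $h$ add up to
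\[
\tfrac23\ip{h,\tr_V(Fm)}+\tfrac23\ip{h,\tr_{\bar V}(Fm)}=\tfrac23\ip{h,\tr(Fm)} .
\]
\textbf{This vanishes, because $F$ takes values in $\g_2$.} The terms containing $\alpha$ add up to
\[
\tfrac23\ip{\alpha',F(mx)'}+\tfrac23\ip{\alpha'',F(mx)''}=\tfrac23\ip{\alpha,F(mx)}=0 .
\]
We may therefore replace $\xi_u$ and $K\xi_u$ in \eqref{comb} by
\[
\eta_u=\ip{u,x}a_1+B_0u',\qquad \zeta_u=\ip{u,x}Ka_1-B_0^tu'' .
\]
Here $\sum\|\eta_i\|^2=\sum\|\zeta_i\|^2=D^2$. The Cauchy--Schwarz inequality gives $N^2\le DN\le N^2$. Equality holds throughout, so $\tau_u=\eta_u$ and $K\tau_u=\zeta_u$.

Write $a_1=Fv'$, so that $Ka_1=Fv''$, and add the last two equations:
\[
F\big(mu-\ip{u,x}v\big)=B_0u'-B_0^tu'' .
\]
As a function of $u$, each component of the right side is an element of $\su(3)_x\otimes\C$. Now apply Lemma \ref{alg} to the real and imaginary parts of $(m,v)$.
\end{proof}

\begin{lem}\label{alg}
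Let $F$ be the curvature of a non-flat HYM connection, let $v\in\R^7$, and let $m\in\End\R^7$ be orthogonal to $\g_2$. Suppose that at every $x\in S^6$ each component of the map $u\mapsto F(mu-\ip{u,x}v)$ lies in $\su(3)_x$. Then $m$ is scalar.
\end{lem}

The proof is in Appendix B.

\begin{proof}[Proof of Theorem \ref{local}]
The component of $F$ in the centre of $\h$ is a harmonic $2$-form on $S^6$, hence zero. By the Ambrose--Singer theorem, $\h$ is semisimple and $F$ has a nonzero component in each simple ideal. The holonomy group is connected, and $n$ is additive over parallel splittings of the adjoint bundle. Each simple ideal of $\h$ contributes at least $7$, by Lemma \ref{trans}. Each summand without parallel sections contributes at least a sixth of its rank, by Proposition \ref{rank}. This proves part 1.

If $n=7$, it follows that $\h$ is simple and acts trivially on $\h^\perp$. So $\h$ is an ideal, and the bundle $E$ with fibre $\h$ has $n(E)=7$. Proposition \ref{eight} with $\cA=0$ gives $\dim\h\le8$. This proves part 2.

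In part 3, the ``if'' direction follows from Corollary \ref{can}. Conversely, suppose $n=7$. For $X\in\g_2$, Lemmas \ref{split} and \ref{trans} give $\iota_XF=du_X+\alpha_X$, with $\alpha_X\in\cC$ and $K\alpha_X=2\alpha_X$. Let $\cA$ be the complex span of the $\alpha_X$. We check the orthogonality required in Proposition \ref{eight}; it suffices to treat real $m$.

A matrix orthogonal to $\g_2$ has the form $m=s+w\times(\cdot)$ with $s$ symmetric. The form $F(w\times x)=-Jt_w$ has eigenvalue $-1$, so it is orthogonal to $\cA$. Put $q=\frac12\ip{sx,x}$. By the Yang--Mills equation, $F(sx)=-d^*(qF)$, and this form is coclosed. Hence
\[
\ip{\alpha_X,F(sx)}=\ip{\iota_XF,F(sx)}=-\int q\,\ip{d\iota_XF,F}=-\tfrac12\int q\,X|F|^2=\tfrac12\int(Xq)\,|F|^2 .
\]
The last integral vanishes by hypothesis, because $Xq$ is a traceless quadratic form.

Thus $\dim\cA\le8-\dim\h\le5$. The condition $\alpha_X=0$ says that $X$ lifts to an infinitesimal automorphism of the holonomy bundle and its connection. Such $X$ form a subalgebra of $\g_2$, of codimension $\dim\cA$. Proper subalgebras of the compact algebra $\g_2$ have codimension at least $6$, so every $X$ lifts. The lifts are unique because $\h$ has no centre, so they integrate to an action of the simply connected group $G_2$.

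The holonomy bundle is therefore induced by a homomorphism $\rho$ from $SU(3)$ to the holonomy group. The connection differs from the induced canonical one by an $SU(3)$-equivariant map $T\to\h$. Since $\h$ is $\su(2)$ or $\su(3)$, the map $d\rho$ is zero or an isomorphism. In both cases the only such equivariant map is zero. As $A_0$ is not flat, $d\rho$ is an isomorphism.
\end{proof}

\section{Global theory}\label{glob}

\begin{thm}\label{coker}
Let $A$ be an admissible instanton, and let $n_j$ be the integer $n$ of its tangent connection $A_j$. For every non-indicial $\lambda\in(-1,0)$,
\[
\dim\coker_\lambda\ge\textstyle\sum_jn_j,\qquad \dim\cO_\lambda\ge\sum_j(n_j-7).
\]
\end{thm}

\begin{proof}
Choose $\epsilon>0$ so small that all eigenvalues of $K$ in $(-2,2)$ lie in $(-2+\epsilon,2-\epsilon)$, for every $A_j$, and so that $\lambda'=-1-\epsilon$ and $-6-\lambda'$ are not indicial. By (F1), $\ind_{-6-\lambda'}=-\ind_{\lambda'}$. Lemma \ref{split} provides $2\sum n_j$ independent homogeneous solutions with degrees in $(-6-\lambda',\lambda')$. So (F2) gives $\ind_{\lambda'}\le-\sum n_j$. Hence $\coker_{\lambda'}$, which is a subspace of $\coker_\lambda$, has dimension at least $\sum n_j$.

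Let $c=(c_0,c_1)\in\coker_{\lambda'}$. For compactly supported $u$ we have $L_A(0,d_Au)=(d_A^*d_Au,0)$. So $c_0$ is harmonic, and $|c_0|$ is subharmonic on $M\setminus S$. Since $|c_0|=O(r^{-5+\epsilon})$ grows more slowly than the Green function, it extends subharmonically across $S$. It is then constant, and $c_0$ is parallel.

Now let $X\in\mathfrak X$ vanish on $S$. Then $(0,\iota_XF_A)\in C^2_{\lambda'}$, and by \eqref{lie}
\[
L_A(0,\iota_XF_A)=\big(d_A^*\iota_XF_A,\ -\star(F_A\wedge\Lie_X\psi)\big).
\]
This section is orthogonal to $c$, and its first component is orthogonal to the parallel section $c_0$. So the integral in Definition \ref{obs} vanishes for this $X$. Such fields have codimension $7k$ in $\mathfrak X$. Hence $\cO_\lambda\cap\coker_{\lambda'}$ has codimension at most $7k$ in $\coker_{\lambda'}$.
\end{proof}

Together with Theorem \ref{local}, this proves parts 1 and 3 of Theorem \ref{main}.

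\section{Perturbation}\label{pert}

The following is the precise form of part 2 of Theorem \ref{main}.

\begin{thm}\label{deform}
Let $A$ be an admissible instanton, and suppose that $\cO_\lambda=0$ for some non-indicial $\lambda\in(-1,0)$. Then for every smooth $G_2$-structure $\phi'$ with $\delta=|\phi'-\phi|_{C^4}$ small, there are a diffeomorphism $\Phi$ of $M$ and a section $(\sigma,a)\in C^3_\lambda$, smooth away from $S$, with the following properties.
\begin{itemize}
\item $\Phi^*\phi'=\phi$ at the points of $S$, and $(A+a,\sigma)$ is a monopole for $\Phi^*\phi'$.
\item The $C^5$-distance from $\Phi$ to the identity, and the norm of $(\sigma,a)$, are $O(\delta)$.
\item If $d\psi'=0$, then $A+a$ is an instanton for $\Phi^*\phi'$.
\end{itemize}
Thus $\Phi_*(A+a,\sigma)$ is a $\phi'$-monopole with tangent connection $A_j$ at $\Phi(O_j)$. If $\coker_\lambda=0$ and $\phi'=\phi$ on $S$, one can take $\Phi=\mathrm{id}$.
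\end{thm}

\begin{proof}
Choose a finite-dimensional space $\mathcal X$ of vector fields which realises all $1$-jets along $S$. Take it so large that $\mathcal X_0=\mathcal X\cap\mathfrak X$ already cuts out $\cO_\lambda$ in $\coker_\lambda$. Let $\Phi_X$ be the time-one flow of $X$.

The map $(X,\phi')\mapsto\Phi_X^*\phi'$ is $C^1$ from $\mathcal X\times C^4$ to $C^3$. Restrict its values to $S$. The derivative in $X$ at $(0,\phi)$ is then surjective, with kernel $\mathcal X_0$, because $\phi_0$ has an open $GL(7,\R)$-orbit. So we obtain a $C^1$ map $(y,\phi')\mapsto X(y,\phi')$, for small $y\in\mathcal X_0$, such that $\tilde\phi=\Phi_{X(y,\phi')}^*\phi'$ equals $\phi$ on $S$. We may arrange that $\partial_yX(0,\phi)$ is the inclusion, and that $X(0,\phi')=0$ whenever $\phi'=\phi$ on $S$.

With $\tilde\psi$ and $\tilde\star$ determined by $\tilde\phi$, and $d_A^*$ by $\phi$, set
\[
\mathcal F(y,\sigma,a;\phi')=\big(d_A^*a,\ d_{A+a}\sigma+\tilde\star(F_{A+a}\wedge\tilde\psi)\big).
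\]
This is a $C^1$ map from a neighbourhood of $(0,0,0;\phi)$ in $\mathcal X_0\times C^3_\lambda\times C^4$ to $C^2_{\lambda-1}$. Indeed, the quadratic terms have weight $2\lambda>\lambda-1$. The error term $F_A\wedge\tilde\psi=F_A\wedge(\tilde\psi-\psi)$ has weight $-1>\lambda-1$, since $\tilde\psi-\psi$ vanishes on $S$.

The derivative in the first three variables is
\[
(y,\sigma,a)\mapsto L_A(\sigma,a)+\big(0,\star(F_A\wedge\Lie_y\psi)\big).
\]
By (F1) it is Fredholm, and its image is the annihilator of $\cO_\lambda$. So it is onto. The implicit function theorem, on a complement of its kernel, solves $\mathcal F=0$ with $C^1$ dependence on $\phi'$. If $\coker_\lambda=0$, we may keep $y=0$. Smoothness away from $S$ follows from elliptic regularity.

Finally, suppose $d\tilde\psi=0$ and put $\hat A=A+a$. The Bianchi identity gives
\begin{equation}\label{orth}
\ip{d_{\hat A}\sigma,\ \tilde\star(F_{\hat A}\wedge\tilde\psi)}_{L^2}=\int d\big(\ip{\sigma,F_{\hat A}}\wedge\tilde\psi\big)=0,
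\end{equation}
as the boundary term is $O(r^{\lambda+4})$. So the two terms of the monopole equation vanish separately.
\end{proof}

\section{Singular instantons on the seven-sphere}\label{ex}

Write points of $S^7\subset\R\oplus\R^7$ as $(\cos\theta_0,\,\sin\theta_0\,x)$, where $\theta_0(s)=2\arctan e^s$ and $s\in\R$. Let $\theta:\R\to(0,\pi)$ be smooth and equal to $\theta_0$ outside a compact set. Let $f$ solve $f'=f\cos\theta$, with $f=1/\cosh s$ for $s\ll0$. Put
\[
\phi_\theta=f^3\big(ds\wedge\omega+\re(e^{i\theta}\Omega)\big),\qquad
\psi_\theta=f^4\big(\tfrac12\omega^2-ds\wedge\im(e^{i\theta}\Omega)\big).
\]
The structure equations give $d\psi_\theta=0$. For $\theta=\theta_0$ this is the $Spin(7)$-invariant structure $\phi_{st}$. In general $\phi_\theta$ is a constant multiple of $\phi_{st}$ near each pole, so it is smooth on $S^7$.

Let $A$ be the pull-back of the canonical $SU(3)$-connection of $S^6$, with curvature $F$. It is an admissible instanton for every $\phi_\theta$, singular at the two poles. Both tangent connections are canonical; at the second pole the adapted coordinates involve $x\mapsto-x$, which conjugates the bundle. Fix a non-indicial $\lambda=-1+\epsilon$ with $0<\epsilon<\frac12$.

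\subsection{The cokernel}

\begin{lem}\label{ode}
The space $\coker_\lambda$ has dimension $14$. It is spanned by the sections $(0,\,z_1t_v+z_2Jt_v)$, where $v\in\R^7$ and $z=z_1+iz_2$ solves
\begin{equation}\label{z}
z'=e^{-i\theta}(\bar z-2z).
\end{equation}
The subspace $\cO_\lambda$ is spanned by those for which $z=O(1/r)$ at both poles. It has dimension $0$ or $7$.
\end{lem}

\begin{proof}
First consider a harmonic section of $\ad P$ which is $O(r^{-5-\epsilon})$. Expand it in eigensections of $d^*d$ on $S^6$. Each coefficient solves $(f^5u')'=\kappa f^5u$, with $\kappa\ge3$ by Corollary \ref{can}. The possible rates at a pole satisfy $\nu(\nu+5)=\kappa$, so $\nu>\frac12$ or $\nu<-\frac{11}2$. Hence $u$ tends to $0$ at both poles, and vanishes by the maximum principle.

Let $c\in\coker_\lambda$, so that $|c|=O(r^{-5-\epsilon})$. As in Theorem \ref{coker}, $c_0$ is harmonic, hence zero. Lemma \ref{split}, applied on each slice, lets us write
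\[
c_1=d_Au+h\,ds+Jdw+\alpha ,\qquad \alpha(s)\in\cC ,
\]
where $d_A$ is taken on $S^7$ and $d$ on the slice. The $ds$-component of $d_Ac_1\lrcorner\phi_\theta=0$ gives $d^*dw=0$, so $w=0$. The remaining components, computed as in \eqref{cone}, are
\[
\partial_s\alpha-dh=e^{-\theta J}(K-2)\alpha .
\]
All terms except $dh$ lie in $\cC$, so $h=0$. The equation $d_A^*c_1=0$ now says that $u$ is harmonic, so $u=0$.

Expand $\alpha$ in pairs $z_1\alpha_\mu+z_2J\alpha_\mu$, where $K\alpha_\mu=\mu\alpha_\mu$ and $\mu>0$. The coefficients satisfy $|z|=O(r^{-4-\epsilon})$ and
\[
z'=e^{-i\theta}\big((\mu-2)z_1-i(\mu+2)z_2\big).
\]
This system converges exponentially to a diagonal one as $|s|\to\infty$. Near either pole it thus has a basis of solutions asymptotic to $r^{\mu-2}$ and $ir^{-\mu-2}$. If $\mu\ge\sqrt7$, the second is excluded by the growth bound, so $z\to0$ at both poles. The identity
\[
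(f^4z_1z_2)'=-f^4\sin\theta\,\big((\mu-2)z_1^2+(\mu+2)z_2^2\big)
\]
then forces $z=0$. By Corollary \ref{can} only $\mu=1$ remains. In that case the equation is \eqref{z}, and all its solutions satisfy the growth bound.

Finally let $X\in\mathfrak X$. By \eqref{lie} and Stokes' theorem, $\int\ip{c_1\wedge F}\wedge\Lie_X\psi_\theta$ is the limit of the boundary terms $\pm\int\ip{c_1\wedge\iota_XF}\wedge\frac12f^4\omega^2$. As a form on the slices near a pole $O$, we have $\iota_XF=\pm r^{-1}t_{X(O)}+O(1)$. If $r^{-3}Jt_v$ is the leading term of $c_1$ there, the limit at $O$ is a nonzero constant times $\ip{t_v,t_{X(O)}}$. The vectors $X(O)$ are arbitrary, so $c\in\cO_\lambda$ exactly when this term is absent at both poles. At each pole the solutions of \eqref{z} which are $O(1/r)$ form a real line, and $\cO_\lambda$ has dimension $7$ or $0$ according as the two lines agree or not.
\end{proof}

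\subsection{Proof of Theorem \ref{sphere}}

\begin{proof}[Proof of part 2]
For $\theta=\theta_0$ both lines are spanned by $z=\cot\theta_0+\frac i3$. The argument $\chi$ of any nonzero solution of \eqref{z} satisfies
\[
\chi'=2\sin\theta-\sin(\theta+2\chi).
\]
The $\theta$-derivative of the right side is $2\cos\theta-\cos(\theta+2\chi)$. Along the solution above, this tends to $1$ as $s\to-\infty$. Take a nonzero bump function $\varrho\ge0$, supported where the derivative is positive, and put $\theta=\theta_0+\tau\varrho$.

To the right of the support, the line coming from $s=+\infty$ does not depend on $\tau$. By the variational equation, the argument of the line coming from $s=-\infty$ has positive $\tau$-derivative there at $\tau=0$. So the lines differ for small $\tau\ne0$, and $\cO_\lambda=0$. Also $\phi_\theta\to\phi_{st}$ smoothly as $\tau\to0$.
\end{proof}

For $\phi_{st}$ itself the obstruction space is nonzero, but it is accounted for by symmetry. We exploit this with the Chern--Simons functional of \cite{DT}.

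\begin{proof}[Proof of part 1]
Let $\mathfrak p\cong\R^7$ be the orthogonal complement of $\g_2$ in $\mathfrak{spin}(7)$, and put $c_X=\iota_XF$ for $X\in\mathfrak p$. By $G_2$-equivariance, the part of $X$ tangent to the slices is $z_1(s)v^T+z_2(s)Jv^T$, where $v$ corresponds to $X$. So $c_X=z_1t_v+z_2Jt_v$, with $z=O(1/r)$. This form solves the linearised equation, by \eqref{lie}. It is nonzero for $X\ne0$, since then $X$ does not vanish at the poles. By Lemma \ref{ode}, $\cO_\lambda=\{(0,c_X):X\in\mathfrak p\}$.

Fix a nonzero bump function $\varrho(s)\ge0$ and let $\mathcal W=\{\varrho c_X\}$. These forms are $d_A$-coclosed, and they pair perfectly with $\cO_\lambda$. In the proof of Theorem \ref{deform}, replace $\mathcal F=0$ by $\mathcal F=(0,w)$, with $w\in\mathcal W$ as an extra unknown. The linearisation is now onto. We obtain a $C^1$ map $\phi'\mapsto(\Phi,\sigma,a,w)$ on a $C^4$-neighbourhood of $\phi_{st}$, whose value at $\phi_{st}$ is $(\mathrm{id},0,0,0)$.

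Let $\phi'$ be coclosed, with $\delta=|\phi'-\phi_{st}|_{C^5}$ small. Apply this map to $g^*\phi'$, for each $g\in Spin(7)$. Since $\phi_{st}$ is invariant, the result is within $O(\delta)$ of $(\mathrm{id},0,0,0)$, and its first derivatives in $g$ are $O(\delta)$. With $\hat A=A+a$ and $\Psi=(g\circ\Phi)^*\psi'$, we have
\[
d_{\hat A}\sigma+\star_\Psi(F_{\hat A}\wedge\Psi)=w .
\]
By \eqref{orth}, it is enough to find $g$ with $w=0$.

We first bound $\sigma$. Let $U$ be a compact slab containing the support of $\varrho$. By \eqref{orth},
\[
\|d_{\hat A}\sigma\|^2=\ip{w,d_{\hat A}\sigma}=\ip{d_{\hat A}^{*}w,\sigma}\le C\delta\,\|w\|\,\|\sigma\|_{L^2(U)} ,
\]
with the adjoint taken in the metric of $\Psi$. Since $A$ has no parallel section on $U$, we have $\|\sigma\|_{L^2(U)}\le C\|d_{\hat A}\sigma\|$ for small $\delta$. Therefore
\begin{equation}\label{sig}
\|d_{\hat A}\sigma\|\le C\delta\|w\| .
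\end{equation}

As $H^4(S^7)=0$, we can write $\psi'=d\gamma'$. Put $\gamma=(g\circ\Phi)^*\gamma'$ and
\[
I(g)=\int\big\langle a\wedge\big(F+\tfrac12d_Aa+\tfrac16[a\wedge a]\big)\big\rangle\wedge\Psi+\tfrac12\int\ip{F\wedge F}\wedge\gamma .
\]
This is a $C^1$ function on $Spin(7)$. Differentiate it along the left-invariant field of $X\in\mathfrak p$. Then $\dot\gamma=\Lie_Y\gamma$ and $\dot\Psi=d\iota_Y\Psi$, for a smooth vector field $Y=X+O(\delta|X|)$. The Chern--Simons form in the first integral has differential $\frac12\ip{F_{\hat A}\wedge F_{\hat A}}-\frac12\ip{F\wedge F}$. All boundary terms at the poles vanish, because $a$ and $\dot a$ are $O(r^\lambda)$ and $F=O(r^{-2})$. Hence
\[
\dot I=\int\ip{\dot a\wedge F_{\hat A}}\wedge\Psi+\tfrac12\int\ip{F_{\hat A}\wedge F_{\hat A}}\wedge\iota_Y\Psi
=\ip{\dot a-\iota_YF_{\hat A},\ w-d_{\hat A}\sigma}_{L^2}.
\]
For the second equality, contract the vanishing $8$-form $\ip{F_{\hat A}\wedge F_{\hat A}}\wedge\Psi$ with $Y$.

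Let $g$ be a maximum point of $I$, and choose $X$ so that $w=\varrho c_X$ at $g$. In $L^2$ we have $\dot a-\iota_YF_{\hat A}=-c_X+O(\delta|X|)$. Together with \eqref{sig}, this gives
\[
0=\dot I=-\int\varrho\,|c_X|^2+O(\delta|X|^2).
\]
For small $\delta$ it follows that $X=0$. Thus $w=0$, and $(g\circ\Phi)_*\hat A$ is the required instanton.
\end{proof}

\section{Appendix}

\subsection{Appendix A: Proof of Lemma \ref{cas}}

Let $\alpha=\sum\alpha^bZ_b$; the other case is conjugate. Write $\nabla$ for the canonical connection on $V\otimes E$ and $R$ for its curvature. Repeated indices are summed. By \eqref{eps},
\[
|K\alpha|^2=2\big(|\nabla_{\bar a}\alpha^b|^2-\nabla_{\bar a}\alpha^b\,\overline{\nabla_{\bar b}\alpha^a}\big).
\]
The torsion vanishes on $V\times\bar V$. Integrating the second term by parts twice, and commuting the derivatives, gives
\[
\|K\alpha\|^2+2\|d^*\alpha\|^2=2\|\nabla_{\bar a}\alpha\|^2+2\int\big(R(Z_b,\bar Z_a)\alpha\big)^b\,\overline{\alpha^a}.
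\]
The HYM condition gives $2\|\nabla_{\bar a}\alpha\|^2=\|\nabla\alpha\|^2$. On a homogeneous bundle, $\nabla^*\nabla=\Cas-c_{V\otimes W}$, where $c_{V\otimes W}$ is the Casimir endomorphism of the fibre.

For an orthonormal basis $h_l$ of $\su(3)$ we have $R(Y_1,Y_2)=-\ip{h_lY_1,Y_2}h_l$. The curvature term is therefore the quadratic form of
\[
-2h_l^V(h_l^V+h_l^W)=2c_V+(c_{V\otimes W}-c_V-c_W).
\]
Adding the two contributions, and using $c_V=4$, proves the lemma. \qed

\subsection{Appendix B: Proof of Lemma \ref{alg}}

Write $m=s+w\times(\cdot)$ with $s$ symmetric. At $x\in S^6$, let $s_+$ and $s_-$ be the $J$-linear and $J$-antilinear parts of the compression of $s$ to $T$. The compression $p$ of $m$ has $J$-linear part $p_+=s_++\ip{w,x}J$; call its antilinear part $p_-$. For every component $f$ of $F$ at $x$, the hypothesis says that
\[
f(mx-v)=0,\qquad fp_-=0,\qquad fp_+\in\su(3)_x .
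\]
Since $fp_+$ is skew, $[f,s_+]=-2\ip{w,x}Jf$. Multiplying by $Jf$ and taking the trace gives $\ip{w,x}|f|^2=0$. As $F\ne0$ on an open set, $w=0$.

Let $R_x\subset T$ be the sum of the images of the components $f$. The conditions now read
\[
[f,s_+]=0,\qquad \tr_\C(fs_+)=0,\qquad s_-|_{R_x}=0,\qquad sx-v\perp R_x .
\]
Work on an open set $U$ where $\dim R_x$ is maximal. The space $R_x$ is $J$-invariant, and a nonzero element of $\su(3)$ has complex rank at least $2$. So its real dimension is $6$ or $4$.

If it is $6$, then $s_-=0$ on $U$, and hence at every $x$ by analyticity. So $\ip{sY,Y}=\ip{s(x\times Y),x\times Y}$ whenever $Y\perp x$. Every orthonormal pair has the form $(Y,x\times Y)$, so $s$ is scalar.

If it is $4$, then $s_+$ preserves $R_x\cong\C^2$, and a nonzero $f$ has two distinct opposite eigenvalues there. The first two conditions make $s_+$ a scalar $\kappa(x)$ on $R_x$. The last two then give
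\[
sy=\kappa(x)\,y+\ip{y,v}\,x\qquad\text{for } y\in R_x .
\]
Since $R_x\cap v^\perp\ne0$, the continuous function $\kappa$ takes values in the spectrum of $s$. Shrink $U$ so that $\kappa$ is constant, and put $s_0=s-\kappa$. This matrix is singular, and $s_0y=\ip{y,v}x$ for $y\in R_x$.

If $x\in U$ lies outside the image of $s_0$, it follows that $R_x\subset\ker s_0$. So for every $u$ in the image of $s_0$, the form $t_u$ vanishes on a nonempty open set. By Lemma \ref{trans}, $u=0$. Hence $s_0=0$. \qed

{\small
\begin{thebibliography}{99}
\bibitem{Bera} G. Bera, \emph{Deformations and desingularizations of conically singular associative submanifolds}, arXiv:2310.01741.
\bibitem{BL} J.-P. Bourguignon, H. B. Lawson, \emph{Stability and isolation phenomena for Yang--Mills fields}, Comm. Math. Phys. 79 (1981).
\bibitem{CH} B. Charbonneau, D. Harland, \emph{Deformations of nearly K\"ahler instantons}, Comm. Math. Phys. 348 (2016).
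\bibitem{DT} S. K. Donaldson, R. P. Thomas, \emph{Gauge theory in higher dimensions}, in: The Geometric Universe, Oxford Univ. Press, 1998.
\bibitem{Dr} J. Driscoll, \emph{Deformations of asymptotically conical $G_2$-instantons}, arXiv:1911.01991.
\bibitem{GLNP} K.-P. Gemmer, O. Lechtenfeld, C. N\"olle, A. D. Popov, \emph{Yang--Mills instantons on cones and sine-cones over nearly K\"ahler manifolds}, arXiv:1108.3951.
\bibitem{GW} D. Gutwein, Y. Wang, \emph{The moduli space of conically singular instantons over an $SU(3)$-manifold}, arXiv:2604.06057.
\bibitem{Joyce} D. Joyce, \emph{Special Lagrangian submanifolds with isolated conical singularities. II. Moduli spaces}, Ann. Global Anal. Geom. 25 (2004).
\bibitem{LM} R. Lockhart, R. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa 12 (1985).
\bibitem{MP} V. G. Maz'ya, B. A. Plamenevskii, \emph{Estimates in $L_p$ and in H\"older classes and the Miranda--Agmon maximum principle for solutions of elliptic boundary value problems in domains with singular points on the boundary}, Amer. Math. Soc. Transl. 123 (1984).
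\bibitem{Tian} G. Tian, \emph{Gauge theory and calibrated geometry, I}, Ann. of Math. 151 (2000).
\bibitem{VW} C. Vafa, E. Witten, \emph{Eigenvalue inequalities for fermions in gauge theories}, Comm. Math. Phys. 95 (1984).
\bibitem{Wang} Y. Wang, \emph{Deformation of singular connections I: $G_2$-instantons with point singularities}, arXiv:1602.05701.
\bibitem{Wang2} Y. Wang, \emph{Atiyah classes and the essential obstructions in deforming a singular $G_2$-instanton}, arXiv:2011.15042.
\end{thebibliography}}

\end{document}
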